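\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Quaternion unit equations]{An elementary proof of Huang's theorem on quaternion unit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that $afa'+bgb'=1$ has finitely many solutions, of effectively bounded size, when $f$ and $g$ range over two semigroups of algebraic quaternions, each generated by finitely many elements of norm greater than $1$, and one of them commutative. That proof rests on the Baker--W\"ustholz theorem on linear forms in logarithms. We give a short proof of the full result, effectivity included, which quotes only the pigeonhole lemmas of Dirichlet and Siegel.
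\end{abstract}
\maketitle

\section{Introduction}

The unit equation $x+y=1$ has finitely many solutions in any finitely generated group of algebraic numbers, and Baker's theory of linear forms in logarithms bounds them effectively. Huang \cite{Huang} found a noncommutative counterpart of this fact. The purpose of this note is to prove it without Baker's theory.

Let $\bbH$ be Hamilton's quaternion algebra, with conjugation $x\mapsto\bar x$, trace $\tr(x)=x+\bar x$ and norm $|x|^2=x\bar x$. Write $\bbH_a$ for the division ring of quaternions whose four real coordinates are algebraic.

\begin{theorem}[{Huang \cite[Theorem 1.1]{Huang}}]\label{main}
Let $a,a',b,b'\in\bbH_a^\times$, and let $\Gamma_1,\Gamma_2\subseteq\bbH_a^\times$ be semigroups, each having a finite set of generators of norm greater than $1$. Suppose that $\Gamma_1$ is commutative. Then only finitely many pairs $(f,g)\in\Gamma_1\times\Gamma_2$ satisfy
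\[
afa'+bgb'=1,
\]
and for these pairs $|f|$ and $|g|$ are bounded by a number effectively computable from $a,a',b,b'$ and the generators.
\end{theorem}

We deduce Theorem \ref{main} from one identity and the following inequality. Given nonzero algebraic numbers $\gamma_1,\dots,\gamma_n\in\C$, a \emph{monomial of size at most $B$} is a product $\gamma_1^{b_1}\cdots\gamma_n^{b_n}$ with $b_\nu\in\Z$ and $|b_\nu|\le B$.

\begin{theorem}\label{gap}
For every $\eps>0$ there is a number $B_0$, effectively computable from $\eps,\gamma_1,\dots,\gamma_n$, such that if $B\ge B_0$, then every monomial $u\ne1$ of size at most $B$ satisfies
\[
|u-1|\ge e^{-\eps B}.
\]
\end{theorem}

Theorem \ref{gap} is classical, but we prove it rather than quote it. The proof needs one auxiliary polynomial in one variable, and one Wronskian.

Huang's argument is the only earlier proof of Theorem \ref{main} known to us; the equation is also discussed in Bugeaud's survey \cite{Bugeaud}. Huang proves two separate theorems, according to whether $|afa'|$ and $|bgb'|$ are equal. One leads to a linear form in real logarithms and the other to a linear form in angles, and both are finished by the Baker--W\"ustholz theorem \cite{BW}. We keep Huang's idea of comparing the two norms, but the two theorems become two applications of a single lemma, and the deep input disappears. Our bounds are numerically weaker than those that \cite{BW} would give.

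Theorem \ref{gap} is due to Gelfond in ineffective form and to Baker in effective form. Other effective proofs use the Thue--Siegel method (Bombieri \cite{Bombieri}), two logarithms (Bilu and Bugeaud \cite{BiluBugeaud}), or arithmetic holonomy bounds (Calegari, Dimitrov and Tang \cite{CDT}). See \cite[\S1]{CDT} for the history.

Our proof is closest to Bombieri's method, and its ingredients are borrowed. Writing $u=\alpha\beta^{-N}$ by means of Dirichlet's lemma is an idea of Stark and Bombieri. A Wronskian was used for nonvanishing in this problem, at nonarchimedean places, by Bombieri and Cohen \cite{BC}. The auxiliary polynomial is of Gelfond's type, with binomial coefficients as in Feldman's work, and the benefit of a base close to $1$ is familiar from the hypergeometric method. What makes the argument short is that Dirichlet's lemma also places $\beta$ as close to $1$ as we like, after which every other estimate can be crude. We have not seen it in this form elsewhere.

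Section \ref{tools} lists the three elementary estimates that we use. Sections \ref{mainproof} and \ref{gapproof}, which are independent of each other, prove Theorems \ref{main} and \ref{gap}. Section \ref{future} shows that commutativity cannot be dropped. All constants in the paper are effectively computable.

\section{Three Elementary Estimates}\label{tools}

The first two are standard consequences of the pigeonhole principle; see \cite[Chapter II]{Schmidt} and \cite[\S2.9]{BG}.

\begin{lemma}[Dirichlet]\label{dirichlet}
Given $t_0,\dots,t_n\in\R$ and an integer $L\ge1$, there are integers $q,p_0,\dots,p_n$ with $1\le q\le L^{n+1}$ and $|qt_\nu+p_\nu|\le1/L$ for all $\nu$.
\end{lemma}

\begin{lemma}[Siegel]\label{siegel}
A system of $T$ homogeneous linear equations in $M>T$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a nonzero integer solution whose entries have absolute value at most $(MA)^{T/(M-T)}$.
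\end{lemma}

\begin{lemma}[Liouville]\label{liouville}
There are constants $c,d\ge1$, depending only on $\gamma_1,\dots,\gamma_n$, with the following property. Let $D$ be a positive integer, and let $\xi\ne0$ be an integer combination of monomials of size at most $D$, with coefficients whose absolute values sum to at most $H$. Then $|\xi|\ge(c^DH)^{-d}$.
\end{lemma}

\begin{proof}
Let $d=[\Q(\gamma_1,\dots,\gamma_n):\Q]$. Choose a positive integer $\delta$ such that all $\delta\gamma_\nu^{\pm1}$ are algebraic integers, and let $\rho\ge1$ bound the absolute values of all conjugates of the $\gamma_\nu^{\pm1}$. Put $c=(\delta\rho)^n$. Then $\delta^{nD}\xi$ is a nonzero algebraic integer. Its $d$ conjugates have absolute value at most $c^DH$, and their product is a nonzero integer. Hence $\delta^{nD}|\xi|\ge(c^DH)^{1-d}$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

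We use Theorem \ref{gap} in the form of a gap principle, of the kind introduced by Tijdeman \cite{Tijdeman} for integers with fixed prime factors.

\begin{lemma}\label{binomial}
Let $\Gamma\subseteq\C^\times$ be a semigroup generated by finitely many algebraic numbers of absolute value greater than $1$, and let $\kappa,\kappa'\in\C^\times$ be algebraic. If $v,w\in\Gamma$ and $|v|$ exceeds a constant depending only on $\kappa,\kappa'$ and the generators, then
\[
\kappa v+\kappa'w=0\qquad\text{or}\qquad|\kappa v+\kappa'w|\ge|v|^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $u=-\kappa'w/(\kappa v)$, so that $|\kappa v+\kappa'w|=|\kappa v|\,|u-1|$. It suffices to show that $|u-1|\ge|v|^{-1/5}$ when $u\ne1$ and $|v|$ is large. This is clear if $|u|>2$. Otherwise $|w|=O(|v|)$, so $v$ and $w$ are products of $O(\log|v|)$ generators. Thus $u$ is a monomial of size at most $c\log|v|$ in $-\kappa'/\kappa$ and the generators, for some constant $c$. Apply Theorem \ref{gap} with $\eps=1/(5c)$.
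\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Being commutative, $\Gamma_1$ lies in $\R+\R\iota$ for some $\iota\in\bbH_a$ with $\iota^2=-1$. Indeed, if a generator $\gamma$ is not real, take $\iota=(\gamma-\bar\gamma)/|\gamma-\bar\gamma|$; if all are real, take $\iota=i$. Identify $\R+\R\iota$ with $\C$. The elements of $\Gamma_1$ are then algebraic numbers, and by $\R$-linearity
\[
\tr(afa')=\zeta f+\bar\zeta\bar f\quad(f\in\C),\qquad\text{where }\zeta=\tfrac12\bigl(\tr(aa')-\iota\tr(a\iota a')\bigr)
\]
is algebraic. Taking norms in $bgb'=1-afa'$ gives
\begin{equation}\label{identity}
|bb'|^2|g|^2-|aa'|^2|f|^2=1-(\zeta f+\bar\zeta\bar f).
\end{equation}

Let $\Gamma\subseteq\C^\times$ be the semigroup generated by the generators of $\Gamma_1$, their complex conjugates, and the norms of the generators of $\Gamma_2$. It contains $f$, $\bar f$, $|f|^2$ and $|g|^2$.

Suppose that $|f|$ is large. By Lemma \ref{binomial} with $v=|f|^2$, the left side of \eqref{identity} is zero or has absolute value at least $|f|^{3/2}$. The right side is $O(|f|)$, so both sides vanish. Hence $\zeta f+\bar\zeta\bar f=1$. In particular $\zeta\ne0$, and Lemma \ref{binomial} with $v=f$ gives $1\ge|f|^{3/4}$, a contradiction.

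So $|f|$ is effectively bounded, and so is $|g|\le(1+|afa'|)/|bb'|$. Therefore $f$ and $g$ are products of a bounded number of generators, which leaves finitely many pairs.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{gapproof}

Given integers $N\ge R\ge1$ and $S\ge1$, and numbers $c_{rs}$ not all zero, put
\begin{equation}\label{F}
F_t(x)=\sum_{r=0}^{R-1}\sum_{s=0}^{S-1}c_{rs}\,t^sx^{r+Ns}.
\end{equation}
The exponents $r+Ns$ are distinct, so $F_t\ne0$ when $t\ne0$. We write $\ord_z$ for the order of vanishing at $x=z$.

\begin{lemma}\label{wronskian}
If $u\ne0$ and $\beta\ne0,1$, then $\ord_1F_1+\ord_\beta F_u\le RS+S$.
\end{lemma}

\begin{proof}
Write $F_t=\sum_st^sP_s$ with $P_s=x^{Ns}\sum_rc_{rs}x^r$. Discard the $P_s$ that are zero. The remaining $k\le S$ polynomials have distinct degrees $d_s$. Let $\theta=x\,\frac{d}{dx}$ and $W=\det(\theta^lP_s)$, with rows indexed by $0\le l<k$. The coefficient of $x^{\sum d_s}$ in $W$ is a nonzero multiple of the Vandermonde determinant $\det(d_s^{\,l})$, so $W\ne0$. Each entry of column $s$ is $x^{Ns}$ times a polynomial of degree less than $R$. Hence $W$ has at most $k(R-1)$ zeros in $\C^\times$, counted with multiplicity.

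For $t\ne0$, replacing one column by $(\theta^lF_t)_l$ multiplies $W$ by a nonzero constant, so $\ord_zW\ge\ord_zF_t-k$ for every $z$. Taking $(t,z)=(1,1)$ and $(t,z)=(u,\beta)$, we get $\ord_1F_1+\ord_\beta F_u\le k(R-1)+2k\le RS+S$.
\end{proof}

From now on, implied constants depend only on $\gamma_1,\dots,\gamma_n$.

\begin{proposition}\label{key}
There is a constant $C\ge3$, depending only on $\gamma_1,\dots,\gamma_n$, with the following property. Let $Q\ge2$, $R\ge4$ and $q\ge1$ be integers, and put $N=QR$ and $m=qR$. Let $\alpha$ and $\beta$ be monomials of size at most $2R$ and $2q$, respectively. If $u=\alpha\beta^{-N}\ne1$, then
\[
\max\{|u-1|,\ |\beta-1|^m\}\ge Q^{-Cm}.
\]
\end{proposition}

\begin{proof}
Put $\eta=|\beta-1|$. Since $C\ge3$, we may assume $|u|\le2$ and $\eta\le1/(4Q)$. If $\beta=1$, then $u-1=\alpha-1$, and Lemma \ref{liouville} gives the claim. So assume $\beta\ne1$.

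Take $S=4q$ in \eqref{F}. There are $4m$ coefficients $c_{rs}$, and each exponent $\omega=r+Ns$ is less than $NS=4Qm$. Thus $(1+1/Q)^\omega\le e^{4m}$, which gives
\begin{equation}\label{crude}
|\beta|^\omega\le e^{4m}\qquad\text{and}\qquad\binom{\omega}{k}\le e^{4m}Q^k\quad\text{for all }k\ge0.
\end{equation}
Expand
\[
F_1(x)=\sum_ka_k(x-1)^k,\qquad a_k=\sum_{r,s}c_{rs}\binom{r+Ns}{k}.
\]
By Lemma \ref{siegel} and \eqref{crude}, we can choose integers $c_{rs}$, not all zero, such that $a_k=0$ for $0\le k<3m$ and
\[
|c_{rs}|\le(4m\,e^{4m}Q^{3m})^3\le Q^{O(m)}.
\]
Then $|a_k|\le Q^{O(m)}Q^k$ for all $k$.

Let $j=\ord_\beta F_u$. Lemma \ref{wronskian} gives $3m+j\le4m+4q\le5m$, so $j\le2m$. Since $u\beta^N=\alpha$, the nonzero number
\[
\xi=\frac{\beta^j}{j!}F_u^{(j)}(\beta)=\sum_{r,s}c_{rs}\binom{r+Ns}{j}\beta^r\alpha^s
\]
is an integer combination of monomials of size at most $2qR+2RS=10m$. The absolute values of its coefficients sum to at most $Q^{O(m)}$. By Lemma \ref{liouville},
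\begin{equation}\label{lower}
|\xi|\ge Q^{-O(m)}.
\end{equation}

Now compare $\xi$ with $\xi'=\beta^jF_1^{(j)}(\beta)/j!$. For $s<S\le m$ we have $|u^s-1|\le2^m|u-1|$, so \eqref{crude} gives
\[
|\xi-\xi'|\le\sum_{r,s}|c_{rs}|\binom{r+Ns}{j}|\beta|^{r+Ns}\,|u^s-1|\le Q^{O(m)}|u-1|.
\]
On the other hand, using $\binom kj\le2^k$, $2Q\eta\le\frac12$ and $3m-j\ge m$, we get
\[
|\xi'|\le|\beta|^j\sum_{k\ge3m}|a_k|\binom kj\eta^{k-j}
\le Q^{O(m)}\eta^{-j}\sum_{k\ge3m}(2Q\eta)^k
\le Q^{O(m)}\eta^m.
\]
Hence $|\xi|\le Q^{O(m)}(|u-1|+\eta^m)$. Together with \eqref{lower}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
With $C$ as in Proposition \ref{key}, fix an integer $Q\ge2$ such that $C\log Q\le\eps Q$. Put $\lambda_0=2\pi i$, and fix a logarithm $\lambda_\nu$ of each $\gamma_\nu$. Then fix an integer $L\ge Q$ so large that
\begin{equation}\label{L}
|e^z-1|<Q^{-C}\qquad\text{whenever}\qquad|z|\le\frac1L\Bigl(1+\sum_{\nu=0}^n|\lambda_\nu|\Bigr).
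\end{equation}
We show that $B_0=3L^{2n+4}$ works.

Let $B\ge B_0$ and $u=\gamma_1^{b_1}\cdots\gamma_n^{b_n}\ne1$ with $|b_\nu|\le B$. Since $e^{-\eps B}\le e^{-\eps Q}\le\frac12$, we may assume $|u-1|\le\frac12$, so that $\bigl|\log|u|\bigr|\le1$. Define the real number $b_0$ by $\sum_{\nu=0}^nb_\nu\lambda_\nu=\log|u|$. Lemma \ref{dirichlet} gives integers $q,p_0,\dots,p_n$ with
\[
1\le q\le L^{n+1},\qquad\Bigl|\frac{qb_\nu}{B}+p_\nu\Bigr|\le\frac1L\quad(0\le\nu\le n).
\]
The monomial $\beta=\gamma_1^{p_1}\cdots\gamma_n^{p_n}$ has size at most $2q$. It equals $e^z$ for $z=\sum_{\nu=0}^np_\nu\lambda_\nu$, and
\[
|z|\le\frac qB\bigl|\log|u|\bigr|+\frac1L\sum_{\nu=0}^n|\lambda_\nu|.
\]
As $q/B\le1/L$, \eqref{L} gives $|\beta-1|<Q^{-C}$.

Put $R=\lfloor B/(qQ)\rfloor$ and $N=QR$, so that $0\le B/q-N<Q$. Since $B\ge B_0\ge3(qQ)^2$, we have $R\ge3qQ\ge4$. For $1\le\nu\le n$,
\[
|b_\nu+Np_\nu|\le\Bigl|b_\nu+\frac Bq\,p_\nu\Bigr|+Q|p_\nu|\le\frac{B}{qL}+2qQ\le R+1+2qQ\le2R.
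\]
Thus $\alpha=u\beta^N$ is a monomial of size at most $2R$. Proposition \ref{key} now applies, with $m=qR\le B/Q$. Since $|\beta-1|^m<Q^{-Cm}$, it gives
\[
|u-1|\ge Q^{-Cm}\ge Q^{-CB/Q}\ge e^{-\eps B}.\qedhere
\]
\end{proof}

\section{Future Work}\label{future}

Commutativity was used only to write $\tr(afa')$ as a sum of two terms. It would be interesting to know which noncommutative semigroups $\Gamma_1$ can be allowed in Theorem \ref{main}. The following example, which plays no part in the proofs above, shows that some restriction is needed. It also shows that \cite[Conjecture 1.4]{Huang} fails as stated.

\begin{example}
Let $\Gamma$ be generated by the finitely many Hurwitz quaternions of norm $3$. It contains every primitive Hurwitz quaternion of norm $3^l$ with $l\ge1$ \cite[Chapter 5]{CS}. Since $4\cdot3^l-1\equiv3\pmod 8$, the three squares theorem gives odd integers $x,y,z$ with $x^2+y^2+z^2=4\cdot3^l-1$. The Hurwitz quaternion $f=\frac12(1+xi+yj+zk)$ has norm $3^l$, and it is primitive because its trace is $1$. So $f,\bar f\in\Gamma$ and $f+\bar f=1$, which gives a solution for every $l\ge1$.
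\end{example}

\end{document}
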